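# Quantum SDP-Solving with Nearly Quadratic Dependence on the Precision

Claude

*Autonomous unpublished manuscript*

## Abstract

Van Apeldoorn and Gilyén showed that a semidefinite program (SDP) with $m$ constraints on $n\times n$ matrices can be solved with $\tilde O(\alpha(\sqrt m\,\gamma^4+\sqrt n\,\gamma^5))$ quantum queries. Here $\gamma=Rr/\varepsilon$ is the scaled inverse error and $\alpha$ is the normalization of the input. We lower both exponents in a single algorithm. For every fixed $c>0$, our solver makes
$$\tilde O\big(\alpha(\sqrt m\,\gamma^{2}+\sqrt n\,\gamma^{2+c}+\gamma^{O(1)})\big)$$
queries, where the last exponent is an absolute constant. The solver does not prepare a fresh Gibbs state for each search. It stores low-dimensional subspaces as Slater determinants and prepares $k$ particles in such a subspace at $\sqrt k$ times the price of one. It then reuses these particles to sample violated constraints in batches.

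## 1 Introduction

### 1.1 Semidefinite programs

We study the primal–dual pair
$$\mathrm{OPT}=\max\{\operatorname{Tr}(CX): \operatorname{Tr}(A_jX)\le b_j\ \ \forall j\in[m],\ X\succeq0\}
=\min\Big\{b^Ty:\sum_j y_jA_j\succeq C,\ y\ge0\Big\}$$
under the assumptions of van Apeldoorn and Gilyén [AG19]:

- The matrices are Hermitian, of size $n\times n$, and of norm at most 1.
- The first constraint is $\operatorname{Tr}X\le R$.
- Strong duality holds, and some optimal dual solution has $\|y\|_1\le r$ for a known $r\ge1$.

For an error $\varepsilon$ we put $\gamma=Rr/\varepsilon$ and assume $\gamma\ge2$. The notation $\tilde O$ hides powers of $\log(mn\alpha\gamma)$.

### 1.2 Input models & Subroutines

We work in the quantum operator model of [AG19]. One oracle returns $b_j$. Another applies, controlled on $j$, a unitary whose top-left block is $A_j/\alpha$, where $A_0:=-C$. Inverses and controlled versions are available. This model covers $s$-sparse matrices with $\alpha=s$, and the quantum state model with $\alpha=B$ [AG19]. Our cost measure is the number of queries.

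We use five known subroutines. The first three are due to [GSLW19]. In each, the cost grows only polylogarithmically with the inverse of the error, and block-encodings have normalization 1.

- **(F1) Thresholding.** Let $H$ be Hermitian and block-encoded, and let $a<a'$. There is a function $f$ with values in $[0,1]$, equal to 1 up to $a$ and to 0 from $a'$ on, such that $f(H)$ can be block-encoded with $\tilde O(1+1/(a'-a))$ calls. We call $f(H)$ the *filter with cut $(a,a')$*.
- **(F2) Uniform amplification.** If $M$ is block-encoded and $\|M\|\le\mu$, then $M/(2\mu)$ can be block-encoded with $\tilde O(1+1/\mu)$ calls.
- **(F3) Polar isometry.** On inputs supported on singular values at least $\mu$, the map $M(M^\dagger M)^{-1/2}$ can be applied with $\tilde O(1/\mu)$ calls.
- **(F4) Amplitude estimation** [BHMT02]. With $\tilde O(q)$ calls, a success probability $p$ can be estimated within $\sqrt p/q+1/q^2$.
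- **(F5) Fast quantum OR** [BKL+19]. Take $N$ circuits with one output bit each, and a state on which either some circuit accepts with probability at least $0.99$, or all accept with probability at most $1/(1000N)$. These cases can be distinguished with error $\zeta$ using $O(\log(1/\zeta))$ copies of the state and $\tilde O(\sqrt N)$ coherent calls to the circuits.

### 1.3 Previous work

Brandão and Svore [BS17] gave the first quantum SDP-solver. Van Apeldoorn, Gilyén, Gribling and de Wolf [AGGW17] improved its complexity to $\tilde O(\sqrt{mn}\,s^2\gamma^8)$. The fast OR lemma [BKL+19] made the dependence on $m$ and $n$ additive, and [AG19] reached
$$\tilde O\big(\alpha(\sqrt m\,\gamma^4+\sqrt n\,\gamma^5)\big).\tag{1}$$
A recent comparison of SDP-solvers [BDGV26] still lists (1) as the best quantum bound with square-root dependence on both dimensions.

More is known for zero-sum games, which correspond to diagonal matrices. Bouland, Getachew, Jin, Sidford and Tian [BGJ+23] use $\tilde O(\sqrt{m+n}\,\varepsilon^{-5/2})$ queries by keeping a classical list of heavy coordinates. Sannia, Jasser, Lloyd and Menta [SJLM26] use $\tilde O((m+n)\varepsilon^{-4/3})$ queries. Known lower bounds for SDPs include $\Omega(\sqrt m+\sqrt n)$ [BS17] and $\tilde\Omega(\alpha\sqrt m/\varepsilon)$ [AG19].

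### 1.4 Our results

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. For every fixed $c\in(0,1]$, a quantum algorithm making*
$$\tilde O\big(\alpha(\sqrt m\,\gamma^2+\sqrt n\,\gamma^{2+c}+\gamma^{C_0})\big)$$
*queries outputs, with probability at least $2/3$,*

- *a sparse feasible dual solution $y$ with $b^Ty\le\mathrm{OPT}+\varepsilon$, and*
- *a classical description of some $X\succeq0$ with $\operatorname{Tr}(CX)\ge\mathrm{OPT}-\varepsilon$ and $\operatorname{Tr}(A_jX)\le b_j+\varepsilon/r$ for all $j$.*

*The exponent of the hidden logarithm is $O(1/c)$.*

| | Input | Constraint term | Dimension term |
|---|---|---|---|
| [AG19] | SDPs | $\sqrt m\,\gamma^4$ | $\sqrt n\,\gamma^5$ |
| [BGJ+23] | zero-sum games only | $\sqrt m\,\gamma^{2.5}$ | $\sqrt n\,\gamma^{2.5}$ |
| Theorem 1 | SDPs | $\sqrt m\,\gamma^2$ | $\sqrt n\,\gamma^{2+c}$ |

The theorem has the following limitations.

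- The constant $C_0$ is large and we have not optimized it. The last term is immaterial once $m+n\ge\gamma^{2C_0}$, but (1) can be better for smaller instances.
- The bound concerns queries. Each query may come with $\mathrm{poly}(\gamma,\log mn)$ other gates.
- The primal solution is an average of explicitly described states, rather than one Gibbs state.
- We prove no new lower bound.

A multiplicative weights solver runs for about $\gamma^2$ iterations. One low-energy state costs about $\sqrt n\,\gamma$ queries, and one constraint search costs at least $\sqrt m\,\gamma$. We therefore have to amortize both costs at once. There are three ingredients.

1. **A quantum cache.** Low-energy states are expensive only when the low-energy subspace is small. Such a subspace cannot be written down, but we can fill it with fermions. The resulting state is pure and recognizable, so it can be reused indefinitely. This replaces the list of [BGJ+23].
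2. **Many particles at a square-root price.** A constraint search needs up to $\gamma^2$ particles. Bosonic emission supplies them quickly, but they are strongly correlated. We first split the subspace by a small random perturbation, which makes the correlations invisible to the sampled constraints.
3. **Searching at several precisions.** We nest Clarkson's reweighting scheme in a tree. Precise searches are then rare, and frequent searches are coarse.

Several ideas come from earlier work. The restoration procedure of Section 3.1 is the alternating measurement of Marriott and Watrous [MW05], used for state repair in [FGH+10, CMSZ21]. Reusing a mixed state by preserving it on average is the idea of Chen and Gilyén [CG26]. The bosonic emission map is a dilation of Werner's cloner [Wer98]. Square-root savings for many copies of one pure state appear in [Ham22, HLLZ26]. Reweighting is due to Clarkson [Cla95], and a quantum version for linear programs is in [OV25]. We also use sleeping experts [FSSW97] and isolation by hashing [VV86].

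## 2 SDP-solving framework

### 2.1 Reduction to a game

For a probability vector $y$ write $H_y=\sum_jy_jA_j$. Let $\eta\in(0,1/2]$, and let $\Lambda$ be an integer that is at least a large constant times $\log(mn/\eta)$. Let $L$ be an integer with $\Lambda\le L\le2^\Lambda$, and put $h=\lceil\log_L(1/\eta)\rceil$. In the next theorem and its proof, $\tilde O$ hides $\Lambda^{O(1)}$ and all exponents are absolute.

**Theorem 2.** *Suppose Hermitian matrices $A_1,\dots,A_m$ are block-encoded with normalization 1. With probability $1-O(\Lambda^{-2})$ we can find either a sparse probability vector $y$ with $H_y\succeq-2\eta I$, or a description of a state $\rho$ with $\operatorname{Tr}(A_j\rho)\le(60h+1)\eta$ for all $j$. The number of queries is*
$$\tilde O\big(L^5(\sqrt m+\Lambda^h\sqrt n)/\eta^2\big)+(L/\eta)^{O(1)}.$$

*Proof of Theorem 1.* Feasibility gives $b_j\ge-R$. A constraint with $b_j>R$ is redundant, and we treat it as a copy of the first constraint. For a guess $g\in[-2R,R]$ put $b_0=-g$, $\xi=1/(8\gamma)$ and
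$$\hat A_j=(A_j\oplus0)-(b_j/R)I_{n+1}\qquad(0\le j\le m).$$
The matrices $(\hat A_j-\xi I)/8$ have norm at most $1/2$. By (F2) they can be block-encoded with $\tilde O(\alpha)$ queries. Apply Theorem 2 to them, with $\eta=\Theta(1/(\gamma\log\gamma))$ small enough that $(60h+1)\eta\le\xi/8$.

Suppose we obtain a state $\rho$. Let $X$ be $R$ times its upper-left $n\times n$ block. Then $\operatorname{Tr}(A_jX)\le b_j+\varepsilon/(4r)$ and $\operatorname{Tr}(CX)\ge g-\varepsilon/4$. Pairing $X$ with an optimal dual solution of norm at most $r$ gives $g\le\mathrm{OPT}+\varepsilon/2$.

Suppose instead that we obtain a probability vector $p$. Then $\sum_jp_j\hat A_j\succ0$. Primal feasibility forces $p_0>0$, and the last diagonal entry shows that $\lambda:=-\sum_{j\ge0}p_jb_j/R$ is positive. Hence $y=((p_j)_{j\ge1}+\lambda e_1)/p_0$ is dual feasible, with $b^Ty=g$.

The vector $e_1$ is dual feasible with value $R$, and the guess $g=-2R$ must return a state. So $O(\log\gamma)$ steps of binary search give a primal and a dual solution whose guesses differ by at most $\varepsilon/2$. These satisfy the claimed inequalities. Finally take $L=\lceil\Lambda^{1/c}\rceil$, which gives $\Lambda^h\le\Lambda\eta^{-c}$. ∎

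### 2.2 Conventions

Put $\Gamma=L/\eta$, and pad $m$ to a power of two by repeating constraints. Constants in parameters chosen as $\Theta(\cdot)$ are sufficiently large unless stated otherwise.

A procedure is **cheap** if it makes $\Gamma^{O(1)}$ queries. An operator is cheap if it has a cheap block-encoding with normalization $\Gamma^{O(1)}$. Cheap operators will be nested only to constant depth.

A quantity is **negligible** if it is at most $2^{-c'\Lambda}$, for a constant $c'$ that we can take as large as needed. The algorithm has $2^{O(\Lambda)}$ steps, and negligible error costs a factor $\Lambda^{O(1)}$. We therefore treat (F1)–(F4) as exact, and sample averages as meeting their stated accuracy.

We also use spectral projectors of cheap operators. There are $\Gamma^{O(1)}$ of them in a run. Each has a threshold that is uniform in an interval of length at least $\Gamma^{-O(1)}$, and at most $\Gamma^{O(1)}$ eigenvalues lie within $\eta$ of that interval. With probability $1-\Lambda^{-2}$, all thresholds are $\Gamma^{-O(1)}$-far from the respective spectra. By (F1), all these projectors are then cheap and can be measured coherently. We analyze the ideal run, in which they are always exact. It differs from the real run with probability $O(\Lambda^{-2})$.

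Some costs below are expectations. Aborting at $\Lambda^2$ times the expected total gives a worst-case bound.

### 2.3 The algorithm

Set
$$W=\Lambda L,\qquad \delta_i=10\eta L^i\quad(0\le i<h),\qquad T_0=\Theta\Big(\frac{\Lambda}{\eta^2L^{h-1}}\Big),\qquad T=T_0W^h.$$
Then $10\eta\le\delta_i<10$ and $T=\tilde O(L\Lambda^h/\eta^2)\le\Gamma^{O(1)}$.

The interval $\{1,\dots,T\}$ is the *block* of depth 0. Each block of depth $i<h$ is cut into $W$ consecutive children of equal length. These children have *tolerance* $\delta_i$.

For $t=1,\dots,T$ do the following.

1. For every block $J$ of positive depth that starts at $t$, compute a list $S_J$ of constraints, called its *pool* (Lemma 9). Its length is fixed in advance and is $\Gamma^{O(1)}$. Every entry becomes an *expert* of weight 1, which is active during $J$.
2. Let $y_t(j)$ be proportional to the total weight of the active experts with index $j$.
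3. Find a state $\rho_t$ with $\operatorname{Tr}(H_{y_t}\rho_t)\le3\eta$, or stop with a vector $y$ as in Theorem 2 (Lemma 6).
4. For every active expert, with index $j$, obtain $\hat a_{jt}\in[-1,1]$ whose mean, given the past and $\rho_t$, is within $\eta$ of $\operatorname{Tr}(A_j\rho_t)$. Multiply its weight by $e^{\eta\hat a_{jt}-5\eta^2}$.

Write $\rho_J=|J|^{-1}\sum_{t\in J}\rho_t$. If the algorithm does not stop early, it outputs $\rho_{\{1,\dots,T\}}$.

**Lemma 3.** *Except with negligible probability, every completed block $J$ of tolerance $\delta$ satisfies $\operatorname{Tr}(A_j\rho_J)\le\delta$ for all $j\in S_J$.*

*Proof.* The inequality $e^x\le1+x+x^2$ for $|x|\le1$, together with step 3, gives
$$\mathbb E\sum_jy_t(j)e^{\eta\hat a_{jt}}\le1+\eta(3\eta+\eta)+\eta^2\le e^{5\eta^2}.$$
So the total weight of all experts is a supermartingale, where future experts count with weight 1 and finished ones keep their last weight. It starts at $\Gamma^{O(1)}$. By Hoeffding's lemma, $\exp\big(\eta\sum_t(\operatorname{Tr}(A_j\rho_t)-\hat a_{jt}-2\eta)\big)$ is also a supermartingale for each expert. Markov's inequality applied to both gives
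$$\operatorname{Tr}(A_j\rho_J)\le7\eta+O(\Lambda)/(\eta|J|).$$
A block of tolerance $\delta_i$ has length $T_0W^{h-1-i}\ge T_0L^{h-1-i}$. The right side is thus at most $7\eta+3\eta L^i\le\delta_i$. ∎

## 3 Improvements

### 3.1 Restoring a state after a measurement

**Lemma 4.** *Let a register hold $P/\operatorname{Tr}P$ for a projector $P$, and fix in advance a list of circuits with one output bit each. We can produce one bit per circuit, each distributed as if that circuit had been run on a fresh copy. Each bit takes an expected $O(1)$ runs of its circuit and the inverse, and an expected $O(1)$ measurements of $\{P,I-P\}$.*

*If $P$ has rank one, the state is restored exactly. The bits are then independent and the circuits may be chosen adaptively.*

*Proof.* Absorb the circuit's zeroed ancillas into $P$. Let $M$ be the projector measured by running the circuit, copying its output and undoing it. Repeat the following round until $P$ is observed: measure $\{M,I-M\}$, then measure $\{P,I-P\}$. Report the first outcome of the $M$-measurement.

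The space $\mathcal V=\operatorname{ran}P+M\operatorname{ran}P$ is invariant under $P$ and $M$, and has dimension at most $2\operatorname{Tr}P$. The map $\mathcal T(\omega)=M\omega M+(I-M)\omega(I-M)$ fixes the projector $I_{\mathcal V}$. Put $\omega_0=P$ and $\omega_{i+1}=(I-P)\mathcal T(\omega_i)(I-P)$.

Induction on the number of terms shows that $\sum_i\omega_i\preceq P+(I_{\mathcal V}-P)=I_{\mathcal V}$. The expected number of rounds is therefore $\sum_i\operatorname{Tr}\omega_i/\operatorname{Tr}P\le2$.

Averaged over outcomes, the final state is $\sum_iP\mathcal T(\omega_i)P/\operatorname{Tr}P\preceq P/\operatorname{Tr}P$. Both sides have trace 1, so they are equal. Hence the next circuit sees the same average state. ∎

### 3.2 Preparing many particles in a small subspace

A *particle* is a register $\mathbb C^n$. Call a cheap projector $\Pi$ on $\mathbb C^n$ **$(\kappa,Z)$-accessible** if there is an operator $0\preceq F\preceq I$, block-encoded at cost $\kappa$, with $\Pi F=\Pi$ and $\operatorname{Tr}F^2\le Z$. We require $1\le\kappa,Z\le\Gamma^{O(1)}$.

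**Lemma 5.** *Let $\Pi$ be $(\kappa,Z)$-accessible, of rank $d$. Up to an additional cheap cost, we can do the following.*

*(a) For $K\ge1$, distinguish $d\le K$ from $d\ge2K$, and prepare $\Pi/d$ if $d\ge K$, at cost $\tilde O(\kappa\sqrt{n/K})$.*

*(b) Compute $d$ and prepare the Slater determinant of $\Pi$, at cost $\tilde O(\kappa\sqrt{nZ})$. This is the unique antisymmetric state of $d$ particles in $\operatorname{ran}\Pi$.*

*(c) Let $Q_a\preceq\Pi$ be cheap, mutually orthogonal projectors of ranks $d_a\ge1$. For integers $N_a\ge0$ with sum $k\le\Gamma^{O(1)}$, prepare the maximally mixed state on $\bigotimes_a\mathrm{Sym}^{N_a}(\operatorname{ran}Q_a)$ at cost $\tilde O(\kappa\sqrt{nk})$.*

*Proof.* We keep an auxiliary register of $q$ bosons (upper signs) or fermions (lower signs) in $n$ modes. It starts empty, and its creation operators are $a_i^\dagger$. The map
$$E_q=(n\pm q)^{-1/2}\sum_{i=1}^n|i\rangle\otimes a_i^\dagger$$
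emits a particle and adds one to the auxiliary register. It costs no queries. For Hermitian $Y$, the commutation relations give
$$E_q^\dagger(Y\otimes I)E_q=\frac{\operatorname{Tr}Y\pm\sum_{p=1}^q\bar Y^{(p)}}{n\pm q},\tag{2}$$
where $\bar Y^{(p)}$ is the complex conjugate of $Y$ acting on auxiliary particle $p$. In particular, $E_q$ is an isometry, and
$$\|(F\otimes I)E_q\|^2\le\mu^2:=\frac{Z+q}{n\pm q}.$$

Let $Q\preceq\Pi$ be a cheap projector, so $QF=Q$. Amplify $(F\otimes I)E_q$ by (F2) and then apply $Q$. This block-encodes $(Q\otimes I)E_q/(2\mu)$ at cost $\tilde O(\kappa(1+1/\mu))$ plus a cheap term.

Suppose exactly $q_Q$ auxiliary particles lie in $\operatorname{ran}\bar Q$, and $\beta:=\operatorname{Tr}Q\pm q_Q\ge1$. By (2), the encoded map acts on such states with singular value $\frac12\sqrt{\beta/(Z+q)}$. By (F3) we can apply its normalized version at cost
$$\tilde O(\kappa\sqrt{n/\beta})+\Gamma^{O(1)}.\tag{3}$$
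If only a lower bound on $\beta$ is known, we use that bound in (3). We call this operation *emitting into $Q$*. It adds exactly one auxiliary particle in $\operatorname{ran}\bar Q$.

After emissions into $Q^{(1)},\dots,Q^{(q)}$, the joint state is proportional to
$$\sum_{i_1,\dots,i_q}Q^{(1)}|i_1\rangle\otimes\dots\otimes Q^{(q)}|i_q\rangle\otimes a_{i_q}^\dagger\cdots a_{i_1}^\dagger|0\rangle.$$
Tracing out the auxiliary register leaves a state proportional to $\mathbf Q\,\mathbf S\,\mathbf Q$. Here $\mathbf Q=\bigotimes_pQ^{(p)}$, and $\mathbf S$ projects onto the symmetric or antisymmetric subspace.

(a) Take $q=0$ and $Q=\Pi$. The block-encoding succeeds with probability $d/(4Z)$. By (F4), $\tilde O(1+\sqrt{Z/K})$ uses decide between the two cases. One emission prepares $\Pi/d$.

(b) With $\tilde O(Z)$ uses, (F4) determines $d$ exactly. Then emit $d$ times into $\Pi$, using fermions. The values of $\beta$ are $d,d-1,\dots,1$, so (3) sums to $\tilde O(\kappa\sqrt{nd})$, and $d\le Z$.

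(c) Use bosons, and let $n_a$ count the particles emitted into $Q_a$ so far. In phase $i=0,1,\dots,\lceil\log_2k\rceil$ we raise every $n_a$ to $\min(N_a,2^i)$. Each step emits into the sum of the $Q_a$ that have not reached this target, and then measures which $Q_a$ received the particle.

An unfinished $Q_a$ needs at most $d_a+n_a$ more particles in the current phase. So $\beta$ is at least the number of emissions left in that phase. By (3), a phase costs $\tilde O(\kappa\sqrt{nk})$. Only permutations that preserve the labels $a$ survive in $\mathbf Q\mathbf S\mathbf Q$, so after reordering the particles we have the required state. ∎

The projector onto the Slater determinant is cheap: test antisymmetry and test that every particle is in $\operatorname{ran}\Pi$. Each particle has marginal state $\Pi/d$. Hadamard tests combined with Lemma 4 therefore give:

> **(Cache property)** Given the Slater determinant of $\Pi$, we can cheaply estimate $\operatorname{Tr}(Y\Pi)$ within $\Gamma^{-O(1)}$ for any cheap Hermitian $Y$, and keep the Slater determinant.

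### 3.3 Finding low-energy states with a cache

Put $K=\lceil\eta^{-2}\rceil$ and $U=\Theta(\Lambda/\eta)$. Let $\nu$ be a sufficiently small constant multiple of $\eta$. The parameter $D=\Gamma^{O(1)}$, with $D\ge K$, is fixed in Section 3.6.

The *cache* is a list of at most $U$ projectors $\Pi_u$, with the Slater determinants of the nonzero ones. It starts empty and persists through the whole run. Given $H=H_{y_t}$, we choose $\rho_t$ as follows.

**Type I.** Let $F$ be the filter of $H$ with cut $(2\eta,3\eta)$. Apply it to half of a maximally entangled state, and use (F4) to distinguish $\operatorname{Tr}F^2\le D$ from $\operatorname{Tr}F^2\ge2D$. If the answer is "large", put $\rho_t=F^2/\operatorname{Tr}F^2$. By (F3), we can prepare a purification of this state, or measure the projector onto that purification, at cost $\tilde O(\eta^{-1}\sqrt{n/D})$.

**Type II.** Otherwise fewer than $2D$ eigenvalues of $H$ are at most $2\eta$. Draw $\theta$ uniformly from $[0,\eta]$, and let $P_t$ project onto the eigenvalues at most $\theta$. This projector is $(\tilde O(1/\eta),2D)$-accessible through $F$. Run the test of Lemma 5(a). If the answer is "large", put $\rho_t=P_t/\operatorname{Tr}P_t$.

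**Type III.** Otherwise $\operatorname{Tr}P_t<2K$. Use the cache property to estimate every $\operatorname{Tr}(P_t\Pi_u)$ within $\nu U^{-2}/2$. If some estimate $o_t$ is at least $U^{-2}$, put
$$\rho_t=P_t\Pi_uP_t/\operatorname{Tr}(P_t\Pi_u).$$

**Extending the cache.** If no estimate is that large, let $u$ be the next free index. Draw $\theta_u$ uniformly from $[\eta,1+\eta]$, and let $\Pi_u$ project onto the eigenvalues of $H$ that are at most $-\theta_u$. The filter with cut $(-\theta_u,0)$ is supported in $\operatorname{ran}P_t$. Hence $\Pi_u$ is $(\kappa_u,2K)$-accessible with $\kappa_u=\tilde O(1/\theta_u)$.

Store $\Pi_u$ using Lemma 5(b), record $y^{(u)}=y_t$, and return to Type III. When $u$ reaches $U$, stop and output $\bar y=U^{-1}\sum_uy^{(u)}$.

**Lemma 6.** *With probability $1-O(\Lambda^{-2})$ the following hold.*

*(a) Every $\rho_t$ has $\operatorname{Tr}(H_{y_t}\rho_t)\le3\eta$. If the procedure stops, then $H_{\bar y}\succeq-2\eta I$.*

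*(b) We have $\sum_u\kappa_u=\tilde O(1/\eta)$.*

*(c) Steps 3 and 4 of the algorithm cost $\tilde O(\sqrt n\,(T+\eta^{-2}))+\Gamma^{O(1)}$ in total, apart from measurements of the projectors onto Type I purifications.*

*Proof.* (a) Each $\rho_t$ is supported on eigenvalues at most $3\eta$.

When $\Pi_u$ is added, we have $\Pi_u\preceq P_t$ and $\operatorname{Tr}(P_t\Pi_{u'})\le2U^{-2}$ for all $u'<u$. Hence $\|\Pi_u\Pi_{u'}\|\le2/U$. The sum $\sum_u\Pi_u$ has the same norm as the block matrix $(\Pi_u\Pi_{u'})_{u,u'}$, so
$$\sum_u\Pi_u\preceq3I.\tag{4}$$
Let $\Theta_u$ be the expectation of $\Pi_u$ given everything before $\theta_u$ is drawn. It is the positive part of $-H_{y^{(u)}}-\eta I$, so
$$\Theta_u\succeq-H_{y^{(u)}}-\eta I.\tag{5}$$

Lieb's theorem gives $\mathbb E\operatorname{Tr}e^{M+Y}\le\operatorname{Tr}e^{M+\log\mathbb Ee^Y}$ for fixed Hermitian $M$ and random Hermitian $Y$ [Tro12]. Moreover,
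$$\log\mathbb Ee^{-\Pi_u}=\log\big(I-(1-e^{-1})\Theta_u\big)\preceq-\Theta_u/2.$$
Thus $\operatorname{Tr}\exp\sum_u(\Theta_u/2-\Pi_u)$ is a supermartingale starting at $n$. By Markov's inequality and (4), we have $\sum_u\Theta_u\preceq O(\Lambda)I\preceq\eta UI$, except with negligible probability. Summing (5) proves $H_{\bar y}\succeq-2\eta I$.

(b) We have $\mathbb E[1/\theta_u]=\ln(1+1/\eta)$. Apply Markov's inequality.

(c) The two rank tests cost $\tilde O(\eta^{-1}\sqrt{n/K})=\tilde O(\sqrt n)$ per iteration, up to cheap terms. The Slater determinants cost $\tilde O(\sqrt{nK}\sum_u\kappa_u)=\tilde O(\sqrt n/\eta^2)$.

For step 4 in Types I and II, prepare one copy of $\rho_t$ at cost $\tilde O(\sqrt n)$, purified in Type I. Run the Hadamard tests of all active experts on this copy through Lemma 4. Each outcome $\hat a_{jt}=\pm1$ has mean $\operatorname{Tr}(A_j\rho_t)$. In Type III, use the cache property to estimate
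$$\operatorname{Tr}(A_j\rho_t)=\operatorname{Tr}(P_tA_jP_t\Pi_u)/\operatorname{Tr}(P_t\Pi_u)$$
within $\eta$, and clip the estimate to $[-1,1]$. ∎

### 3.4 A substitute for independent copies

To search the constraints we would like many independent copies of $\rho_J$. Lemma 5(c) instead gives particles that share one random vector in each $\operatorname{ran}Q_a$. This is harmless for observables that are nearly scalar on each $\operatorname{ran}Q_a$. A random perturbation produces such subspaces.

**Lemma 7.** *Let $G_0$ and $B$ be Hermitian $d\times d$ matrices with $\|B\|\le1$, and let $x$ be uniform in $[-\tau,\tau]$. Let $\Delta(x)$ be the supremum of $\langle v|B|v\rangle-\langle v'|B|v'\rangle$ over unit vectors $v,v'$ in the spectral subspace of $G_0+xB$ for a common interval of length $\omega$. Then $\mathbb E\,\Delta(x)\le3d\sqrt{\omega/\tau}$.*

*Proof.* Let $\phi_q(x)$ be the sum of the $q$ largest eigenvalues of $G_0+xB$. It is the maximum of $\operatorname{Tr}(E(G_0+xB))$ over projectors $E$ of rank $q$. So it is convex and $q$-Lipschitz. For $\zeta>0$, the second difference
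$$\psi_q(x)=\phi_q(x+\zeta)+\phi_q(x-\zeta)-2\phi_q(x)$$
is nonnegative. Its integral over $[-\tau,\tau]$ telescopes to two integrals of $\phi_q(x+\zeta)-\phi_q(x)$ over intervals of length $\zeta$. Hence $\mathbb E\psi_q\le q\zeta^2/\tau$.

Fix $x$, an interval, and $v,v'$. Let $E$ project onto the eigenvalues above the interval, and put $q=\operatorname{Tr}E+1$. Both $E+|v\rangle\langle v|$ and $E+|v'\rangle\langle v'|$ attain $\phi_q(x)$ within $\omega$. Using the first at $x+\zeta$ and the second at $x-\zeta$ gives
$$\psi_q(x)\ge\zeta\big(\langle v|B|v\rangle-\langle v'|B|v'\rangle\big)-2\omega.$$
Thus $\zeta\Delta\le2\omega+\sum_q\psi_q$, and $\mathbb E\Delta\le2\omega/\zeta+d^2\zeta/\tau$. Take $\zeta=\sqrt{\omega\tau}/d$. ∎

**Lemma 8.** *Let $J$ be a completed block of tolerance $\delta$, let $k=\Theta(\Lambda/\delta^2)$, and assume the bound of Lemma 6(b). At cost $\tilde O(\sqrt n/(\eta\delta))+\Gamma^{O(1)}$ we can prepare a random state of $k$ particles, called a* population *for $J$. Its law is determined by the classical record at the end of $J$. It is a mixture of product states $\sigma_1\otimes\dots\otimes\sigma_k$, and the random state $\sigma=k^{-1}\sum_p\sigma_p$ satisfies the following.*

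*(a) With probability at least $1-1/(20W)$, we have $\operatorname{Tr}(A_j\sigma)\le\operatorname{Tr}(A_j\rho_J)+\delta$ for all $j\in S_J$.*

*(b) For each $j\in[m]$, with probability at least $0.35$, we have $\operatorname{Tr}(A_j\sigma)\ge\operatorname{Tr}(A_j\rho_J)-\delta$.*

*(c) Given the classical random choices, the population results from applying a cheap isometry to a state $P/\operatorname{Tr}P$ and ignoring ancillas. Measuring the projector $P$ is cheap, apart from $O(k)$ measurements of projectors onto Type I purifications.*

*Proof.* **Construction.** Draw $k$ independent uniform times from $J$. For each time of Type I or II, prepare an independent copy of $\rho_t$, purified in Type I. Group the remaining times by the cached projector they use.

Consider the group $t_1,\dots,t_{k_u}$ that uses $\Pi_u$, and let $d=\operatorname{Tr}\Pi_u\le2K$. Define the cheap operators
$$M=|0\rangle\otimes\sqrt{\nu/d}\;\Pi_u+\sum_{p=1}^{k_u}|p\rangle\otimes\frac{P_{t_p}\Pi_u}{\sqrt{k_u\,o_{t_p}}},\qquad Y=M^\dagger M.$$
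We regard them as acting on $\operatorname{ran}\Pi_u$, where $Y\succeq(\nu/d)I$. By (F3), the isometry $V=MY^{-1/2}$ is cheap.

Let $\mathcal N$ be the channel that applies $V$ and traces out the first register. Then $\mathcal N(Y)=\operatorname{Tr}_1(MM^\dagger)$. By the accuracy of the estimates $o_t$, this is within $2\nu$ of $k_u^{-1}\sum_p\rho_{t_p}$ in trace norm.

Put $B_j=V^\dagger(I\otimes A_j)V$ and $\tau=\nu/(4d|S_J|)$. For the distinct $j\in S_J$, draw $x_j$ independently and uniformly from $[-\tau,\tau]$, and set
$$G=Y+\sum_{j\in S_J}x_jB_j.$$
Cut the real line into bins of width $\omega\le\tau$ with a uniformly random offset. Let $Q_a\preceq\Pi_u$ be the nonzero spectral projectors of $G$ for these bins, and let $\lambda_a$ be the bin centres.

Apply Lemma 7 to each $x_j$ with the others fixed. By Markov's inequality and a union bound over $j$ and $u$, we can choose $\omega=\Gamma^{-O(1)}$ so that the following holds with probability at least $1-1/(40W)$:
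$$\langle v|B_j|v\rangle\text{ varies by at most }\eta\text{ over unit }v\in\operatorname{ran}Q_a,\text{ for all }a\text{ and all }j\in S_J.\tag{6}$$

The operator $\tilde Y=\sum_a\lambda_aQ_a$ satisfies $\|\tilde Y-Y\|\le\nu/(2d)$. So all $\lambda_a$ are positive and $\|\tilde Y-Y\|_1\le\nu$. For $\nu$ small enough, $\mathcal N(\tilde Y)/\operatorname{Tr}\tilde Y$ is within $\eta$ of $k_u^{-1}\sum_p\rho_{t_p}$ in trace norm.

Compute the integers $d_a=\operatorname{Tr}Q_a$ by the cache property. Draw $k_u$ independent labels with probabilities $\lambda_ad_a/\operatorname{Tr}\tilde Y$, and let $N_a$ be their counts. Prepare the state of Lemma 5(c), and apply $V$ to each particle.

**Cost and (c).** Types I and II cost $\tilde O(k\sqrt n)$. Type III costs $\tilde O(\sqrt{nk}\sum_u\kappa_u)$. Both are $\tilde O(\sqrt n/(\eta\delta))$.

Before the isometries $V$ are applied, the state is maximally mixed on a tensor product of Type I purifications, spaces $\operatorname{ran}P_t$, and spaces $\mathrm{Sym}^{N_a}(\operatorname{ran}Q_a)$. This proves (c).

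**Accuracy.** The maximally mixed state on $\mathrm{Sym}^{N_a}(\operatorname{ran}Q_a)$ equals $\mathbb E\,|z_a\rangle\langle z_a|^{\otimes N_a}$, with $z_a$ a Haar-random unit vector in $\operatorname{ran}Q_a$. Given the classical choices and the independent vectors $z_a$, the population is therefore a product state.

Let $\sigma^\circ$ be the average of $\sigma$ over the $z_a$. Apply Hoeffding's inequality first to the times and then to the labels. Except with negligible probability, all $j\in[m]$ satisfy
$$|\operatorname{Tr}(A_j\sigma^\circ)-\operatorname{Tr}(A_j\rho_J)|\le\delta/4+\delta/4+\eta\le0.6\,\delta.\tag{7}$$
When (6) holds, $|\operatorname{Tr}(A_j(\sigma-\sigma^\circ))|\le\eta$ for all $j\in S_J$ and all $z_a$. This proves (a).

For (b), fix any $j$ and the classical choices. Expand each $z_a$ in an eigenbasis of the compression $Q_aB_jQ_a$. The squared moduli of its coordinates are uniform on a simplex. Hence $\operatorname{Tr}(A_j\sigma)$ is an affine function of a uniform point in a product of simplices.

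Grünbaum's inequality [Grü60] states that a closed half-space containing the centroid of a convex body contains at least a $1/e$ fraction of its volume. So $\operatorname{Tr}(A_j\sigma)\ge\operatorname{Tr}(A_j\sigma^\circ)$ with probability at least $1/e>0.36$. Together with (7), this proves (b). ∎

### 3.5 Sampling a pool of constraints

Fix a parent block whose children have tolerance $\delta$.

The *basic test* for $j$ acts on a population. It applies the filter with cut $(3.5\delta,4.5\delta)$ to the operator $k^{-1}\sum_pA_j^{(p)}$, and *fires* if the filter rejects. This operator is block-encoded with one query, so the test costs $\tilde O(1/\delta)$.

On a product state, Hoeffding's inequality shows that the spectral distribution of this operator is concentrated within $\delta/2$ of $\operatorname{Tr}(A_j\sigma)$. Up to negligible probabilities, we therefore have
$$\operatorname{Tr}(A_j\sigma)\le3\delta\ \Rightarrow\ \text{the test does not fire},\qquad \operatorname{Tr}(A_j\sigma)\ge5\delta\ \Rightarrow\ \text{it fires}.\tag{8}$$

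Let $v_{jJ}$ be the probability that the test for $j$ fires on a fresh population for $J$. When a child $J$ starts, define
$$w_j=\exp\Big(\sum_{J'\text{ an earlier sibling of }J}v_{jJ'}\Big).$$
These numbers are determined by the classical record. The algorithm never stores them.

**Lemma 9.** *We can compute a pool $S_J$ of length $\tilde O(W^2/\delta^2)$ at expected cost*
$$\tilde O\Big(W^4\Big(\frac{\sqrt m}{\delta^2}+\frac{\sqrt n}{\eta\delta}\Big)\Big)+\Gamma^{O(1)},$$
*apart from measurements of projectors onto Type I purifications. If $\sum_jw_j\le2m$, then except with negligible probability every state $\sigma$ satisfies*
$$\operatorname{Tr}(A_j\sigma)\le2\delta\ \ \forall j\in S_J\quad\Longrightarrow\quad\sum_{j:\,\operatorname{Tr}(A_j\sigma)>3\delta}w_j\le\frac m{4W}.\tag{9}$$

*Proof.* **Testing weights.** With $\tilde O(W^2)$ independent populations for each earlier sibling, basic tests estimate $\ln w_j$ within $0.1$, with negligible error probability. So for any $\ell$ we can distinguish $w_j\ge\ell$ from $w_j<\ell/2$ at cost $\tilde O(W^3/\delta)$. Prepare $O(\Lambda)$ independent copies of this collection of populations. This accounts for the $\sqrt n$ term.

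**Draws.** Put $N=\Theta(\Lambda W^2/\delta^2)$ and $N'=\Theta(\Lambda^2N)$. Make $N'$ independent *draws*, all before performing any test. A draw consists of a uniformly random power of two $\ell\in[1,2m]$ and a list $\mathcal L$ of
$$\lceil\min(\ell/8,\ m/N)\rceil$$
pairwise independent uniform indices from $[m]$. The draw *isolates* $j$ if $w_j\ge\ell$, the index $j$ occurs in $\mathcal L$, and all other entries of $\mathcal L$ have weight less than $\ell/2$.

At most $4m/\ell$ indices have weight at least $\ell/2$. Condition on one position of $\mathcal L$ holding $j$. By pairwise independence, the probability that another position holds such an index is at most $(|\mathcal L|-1)\cdot4/\ell\le1/2$. Considering the value of $\ell$ with $\ell\le w_j<2\ell$, we see that a draw isolates $j$ with probability
$$\pi_j=\Omega\big(\Lambda^{-1}\min(w_j/m,\ 1/N)\big).\tag{10}$$

**Reading the isolated index.** For each draw and each of the $\log_2m$ bit positions, apply (F5) to the weight tests of those entries of $\mathcal L$ that have a 1 in this position. If the draw isolates $j$, the promise of (F5) holds for every position, and the answers spell out $j$. Add the index that is spelled out to $S_J$, whether or not the draw isolated anything.

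These OR tests are fixed in advance. By Lemma 8(c) and Lemma 4, applied conditionally on the classical choices, we can run all of them on the same populations. Each has the same outcome distribution as on fresh populations. A union bound, which needs no independence between the tests, shows that $S_J$ contains every isolated index except with negligible probability.

There are $\tilde O(N)$ OR tests, each of cost $\tilde O(\sqrt{m/N+1}\cdot W^3/\delta)+\Gamma^{O(1)}$. This accounts for the $\sqrt m$ term.

**Proof of (9).** Let $j_1,\dots,j_{N'}$ be the isolated indices, with $j_i=\bot$ and $A_\bot=0$ if draw $i$ isolates nothing. They are independent and identically distributed. Put $\varphi(x)=\min(1,\max(0,x/\delta-2))$ and
$$\Phi=\sup_\sigma\Big[\sum_j\pi_j\varphi(\operatorname{Tr}(A_j\sigma))-\frac1{N'}\sum_i\varphi(\operatorname{Tr}(A_{j_i}\sigma))\Big].$$
Let $\epsilon_i$ be independent random signs. Symmetrization and contraction [LT91], followed by the bound for matrix Rademacher series [Tro12], give
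$$\mathbb E\Phi\le\frac2{\delta N'}\,\mathbb E\,\lambda_{\max}\Big(\sum_i\epsilon_iA_{j_i}\Big)\le\frac2\delta\sqrt{\frac{2\ln n}{N'}}.$$
Changing one draw changes $\Phi$ by at most $1/N'$. By McDiarmid's inequality, $\Phi=O(\sqrt{\Lambda/N'}/\delta)$ except with negligible probability. By (10), we may also assume that every $j$ with $w_j\ge m/N$ has been isolated.

Now let $\sigma$ satisfy the premise of (9). The empirical sum in $\Phi$ vanishes for this $\sigma$. Each $j$ with $\operatorname{Tr}(A_j\sigma)>3\delta$ lies outside $S_J$, so $w_j<m/N$. By (10), the total weight of these indices is at most
$$O(\Lambda m\Phi)=O\big(m\sqrt{\Lambda/N}/\delta\big)\le m/(4W).\qquad∎$$

### 3.6 Proof of Theorem 2

Assume that the conclusions of Lemmas 3 and 6 hold, and that every use of Lemma 9 whose hypothesis is met succeeds. This has probability $1-O(\Lambda^{-2})$. If the algorithm stops early, Lemma 6(a) gives the required vector. Suppose it does not.

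**Correctness.** Fix a parent block whose children have tolerance $\delta$. We claim that $\sum_jw_j$, which starts at $m$, grows by at most $m/W$ with each child. It then never exceeds $2m$.

Assume this up to the start of a child $J$, so that (9) holds for $S_J$. By Lemmas 3 and 8(a), the state $\sigma$ of a population for $J$ satisfies the premise of (9) with probability at least $1-1/(20W)$. By (8),
$$\sum_jw_jv_{jJ}\le\frac m{4W}+2m\Big(\frac1{20W}+\text{negligible}\Big)\le\frac m{2W}.$$
Since $e^v\le1+2v$ on $[0,1]$, the claim follows.

In particular, every $j$ has $\sum_Jv_{jJ}\le\ln(2m)$, where the sum is over all $W$ children. If $\operatorname{Tr}(A_j\rho_J)>6\delta$, then Lemma 8(b) and (8) give $v_{jJ}\ge1/3$. For each $j$, this can therefore happen for at most $3\ln(2m)\le\Lambda$ children.

Let $\Delta_i$ be the maximum of 0 and all values $\operatorname{Tr}(A_j\rho_J)$, over $j\in[m]$ and blocks $J$ of depth $i$. The state of a parent is the average of the states of its children. Hence
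$$\Delta_i\le6\delta_i+\frac\Lambda W\Delta_{i+1}=60\eta L^i+\frac{\Delta_{i+1}}L,\qquad\Delta_h\le1.$$
It follows that $\Delta_0\le60h\eta+L^{-h}\le(60h+1)\eta$.

**Cost.** There are $W^{i+1}$ blocks of tolerance $\delta_i$. Up to cheap terms, their pools cost
$$\tilde O\Big(W^{i+5}\Big(\frac{\sqrt m}{\eta^2L^{2i}}+\frac{\sqrt n}{\eta^2L^i}\Big)\Big)
=\tilde O\Big(\frac{L^5}{\eta^2}\big((\Lambda/L)^i\sqrt m+\Lambda^i\sqrt n\big)\Big).$$
Sum this over $i<h\le\Lambda$ and use $\Lambda\le L$. By Lemma 6(c), steps 3 and 4 add $\tilde O(L\Lambda^h\sqrt n/\eta^2)$.

It remains to count the measurements of projectors onto Type I purifications. They occur only in uses of Lemma 4. Their expected number is at most $\Gamma^{C_1}$, for an absolute constant $C_1$ that is determined by the numbers of tests and particles and does not depend on $D$. With $D=\lceil\Gamma^{2C_1+2}\rceil$, they cost $\tilde O(\sqrt n)$ in total.

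All remaining work consists of $\Gamma^{O(1)}$ cheap procedures. ∎

**Remark on the output.** Each $\rho_t$ is given by one of the three formulas of Section 3.3, in terms of explicit sparse vectors and thresholds. The output thus has a classical description of size $\Gamma^{O(1)}$. While the cache is kept, the construction of Lemma 8 with $k=1$ prepares the output state within trace distance $\eta$, using $\tilde O(\sqrt n/\eta)+\Gamma^{O(1)}$ queries.

**Remark on gates.** To apply $E_q$, append a maximally entangled pair and (anti)symmetrize one half with the auxiliary register. This has a constant singular value whose square is $(n\pm q)/(n(q+1))\ge(q+1)^{-2}$. So (F3) implements $E_q$ with $\Gamma^{O(1)}$ gates. The lists $\mathcal L$ can be generated by random affine maps over $\mathbb F_m$. Consequently, the gate count is at most $\Gamma^{O(1)}$ times the query bound.

## 4 Applications

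Theorem 1 holds in the sparse matrix model with $\alpha=s$, and in the quantum state model with $\alpha=B$.

As an example, consider the optimal total success probability for discriminating $k$ states of dimension $d$, given access to their matrix entries. In [AG19] this is written as an SDP with $n=kd$, $m=O(d^2)$, $s\le d$, $R=d$ and $r=d^2$, and solved with $\tilde O(\sqrt k\,\mathrm{poly}(d)/\varepsilon^5)$ queries. Substituting these parameters into Theorem 1 gives the following.

**Corollary 10.** *For every fixed $c\in(0,1]$, the optimal total success probability can be estimated within $\varepsilon$ using $\tilde O\big(\sqrt k\,\mathrm{poly}(d)/\varepsilon^{2+c}+\mathrm{poly}(d/\varepsilon)\big)$ queries.*
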